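\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sos}{\operatorname{sos}}

\begin{document}
\title{Signed Measures and the Threshold $n/2$ for\\
Sum-of-Squares Bounds in Binary Hamming Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use signed measures that are positive definite up to degree $(1/2-\eta)n$ to find the level at which the sum-of-squares hierarchy on $\{0,1\}^n$ becomes asymptotically exact. This level is $(1/2-o(1))n$, already for quadratic polynomials and for Max-Cut, so the threshold $1/2$ in the error bound of Slot and Laurent is sharp. At level $(1/2-\eta)n$ the worst relative error is at least $\eta^4$, up to a power of $\ln(1/\eta)$, for all large $n$. Further, for parity equations in at most $k$ variables each, we show that the hierarchy first gives a nontrivial approximation at level $n/2-s$, where $s$ has order between $n/\sqrt{k}$ and $n\sqrt{\ln k/k}$.
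\end{abstract}

\section{Introduction}
\label{intro}

Let $f$ be a real polynomial on the Hamming space $\{0,1\}^n$, and let $f_{\min}$ and $\|f\|_\infty$ be its minimum and its maximum modulus there. For $2r\ge\deg f$, level $r$ of the sum-of-squares hierarchy of Lasserre \cite{Las} and Parrilo \cite{Par} is the lower bound
\[ f_{(r)}:=\max\Big\{\lambda : f-\lambda=\sum_j q_j^2 \text{ on } \{0,1\}^n,\ \deg q_j\le r\Big\}\le f_{\min}. \]
It is the value of a semidefinite program with a matrix of order $\sum_{j\le r}\binom nj$. For $r=tn$ this order is exponentially smaller than $2^n$ exactly when $t<1/2$.

\begin{definition}
For an integer $d\ge2$ and $0<t<1$, the {\em asymptotic error} of the hierarchy is
\[ \mathcal{E}_d(t):=\limsup_{n\to\infty}\ \sup\{ f_{\min}-f_{(\lfloor tn\rfloor)} : \deg f\le d,\ \|f\|_\infty\le1\}. \]
\end{definition}

We ask for which $t$ this error vanishes. The level needed for {\em exact} equality $f_{(r)}=f_{\min}$ is well understood. Grigoriev \cite{Gri1} and Laurent \cite{Lau} showed that about $n/2$ levels can be necessary for quadratics, and Fawzi, Saunderson, and Parrilo \cite{FSP} and Sakaue et al.\ \cite{STKI} showed that $\lceil (n+d-1)/2\rceil$ levels suffice. However, the relative error in the examples of \cite{Gri1,Lau} is of order $n^{-2}$, so they say nothing about $\mathcal{E}_d$. A constant error is known to persist for small $t$, by the work of Grigoriev \cite{Gri2} and Schoenebeck \cite{Sch} on random parity equations (see also \cite{Tul,KMOW}). In the other direction, Slot and Laurent \cite{SL} used the extreme zeros of Krawtchouk polynomials to prove, for small $\eta>0$, that
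\begin{equation}\label{SLbound}
\mathcal{E}_d(1/2-\eta)\le C_d\,\eta^2 .
\end{equation}
Rates for the Pauli algebra are studied in \cite{ABRB}, and rates for a fixed problem and a growing level in \cite{LS,BGH}. As far as we know, it was open whether $\mathcal{E}_d(t)$ vanishes for some $t<1/2$, that is, whether a level exponentially cheaper than exhaustive search is asymptotically exact.

In this paper we show that it does not. For an absolute constant $C$ and all small $\eta$,
\begin{equation}\label{main-intro}
\mathcal{E}_2(1/2-\eta)\ge \frac{\eta^4}{\ln^{C}(1/\eta)} .
\end{equation}
The same lower bound holds for the excess over $1$ of the integrality ratio of Max-Cut. We also construct systems of parity equations, in at most $k$ variables each, of which only about one half can be satisfied, while level $n/2-O(n\sqrt{\ln k/k})$ reports that almost all can. Here the second term is optimal up to the factor $\sqrt{\ln k}$. This is an analog, for sums of squares and for approximation, of the strong exponential lower bound of Beck and Impagliazzo \cite{BI} for regular resolution. We do not determine the exact exponent of $\eta$ for fixed $d$; by \eqref{SLbound} and \eqref{main-intro} it lies between $2$ and $4$.

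We work with a notion that Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS}, following Cohn and Kumar \cite{CK}, applied to codes with given minimum and maximum distances: signed measures that are positive definite up to a certain degree. In \cite{BDHSS} this property is proved by showing that, on the squares in question, the signed measure acts as a positive quadrature. Similarly, on the squares in question, our measures act, up to a small error, as averages of measures already known to be positive definite. The new point is that a little noise turns positive definiteness up to a {\em degree} into positive definiteness on all functions with a {\em small spectrum}. A list-decodable code then converts small spectrum back into degree, and this degree is almost $n/2$.

Several ingredients come from elsewhere. Substituting overlapping parities for the variables of a hard instance is the hardness condensation of Razborov \cite{Raz}. Splitting a sparse polynomial along coordinates is close to an argument of Sokolov \cite{Sok}. The code is analyzed by the method of Wootters \cite{Woo}.

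The remaining sections are arranged as follows. Section \ref{prelim} fixes the notation. In Section \ref{signed} we prove the positive definiteness results, and in Section \ref{matrices} we construct the codes. Both lower bounds are derived in Section \ref{bounds}. Their optimality is discussed in Section \ref{optimality}, and Section \ref{examples} treats Max-Cut and Max-SAT.

\section{Krawtchouk polynomials and Fourier expansions}
\label{prelim}

We identify subsets of coordinates with their indicator vectors and write $\chi_T(x):=(-1)^{T\cdot x}$. Every function on $\{0,1\}^n$ has an expansion $q=\sum_T\hat q(T)\chi_T$. Its degree is the largest $|T|$ that occurs, and
\[ \|q\|^2:=2^{-n}\sum_x|q(x)|^2=\sum_T|\hat q(T)|^2 . \]
Let $\langle x,y\rangle:=1-2d(x,y)/n$, where $d(x,y)$ is the Hamming distance, and let $\mu_n$ be the distribution of $\langle x,0\rangle$ for uniform $x$. The orthogonal polynomials $Q_j$ of $\mu_n$ are the Krawtchouk polynomials. The largest zero $t_{r+1}$ of $Q_{r+1}$ satisfies \cite{MRRW,Lev}
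\begin{equation}\label{zero}
t_{r+1}\to\sqrt{1-4\eta^2}\qquad\text{as } n\to\infty,\ \ r/n\to 1/2-\eta\in(0,1/2).
\end{equation}

We shall also use larger alphabets. Put $\T:=\mathbb{R}/\Z$, $\psi(t):=\exp(2\pi\sqrt{-1}\,t)$, and $\Theta_M:=(M^{-1}\Z)/\Z$. For $\theta\in\T^m$ and $v\in\Z^m$ let $\psi_\theta(v):=\psi(\theta\cdot v)$. A function on $\Z_M^m$, regarded also as a periodic function on $\Z^m$, is written as $g=\sum_{\theta\in\Theta_M^m}\hat g(\theta)\psi_\theta$. Its {\em spectrum} is the set where $\hat g\neq0$. Balls in $\T^m$ refer to the translation invariant metric
\[ \dist(\theta,\theta'):=\sum_{a=1}^m|\psi(\theta_a)-\psi(\theta'_a)| . \]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{l1l2}
\sum_a|\psi(\theta_a)-\psi(\theta'_a)|^2\ge \dist(\theta,\theta')^2/m .
\end{equation}

The following lemma says that a degree below $n/2$ remains visible when $\{0,1\}^n$ is embedded in $\Z_M^n$. Let
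\[ \Omega_\eta:=\Big\{\beta\in\T^n:\sum_{i=1}^n\cos2\pi\beta_i\ge \eta n/2\Big\}. \]

\begin{lemma}\label{concentration}
Let $M\ge3$, $0<\eta<1/2$, and $\deg q\le(1/2-\eta)n$. For $\beta\in\Theta_M^n$ put $\tilde q(\beta):=(2M)^{-n/2}\sum_{x\in\{0,1\}^n}q(x)\psi(-\beta\cdot x)$. Then
\[ \sum_{\beta\in\Theta_M^n\setminus\Omega_\eta}|\tilde q(\beta)|^2\le e^{-\eta^2n/16}\|q\|^2 . \]
\end{lemma}

{\it Proof.} Let $t=\eta/4$. The average of $(1-t\cos2\pi\beta)\psi(\beta u)$ over $\beta\in\Theta_M$ equals $1$ for $u=0$ and $-t/2$ for $u=\pm1$. The resulting $2\times2$ matrix has the eigenvalue $1-t/2$ on constants and $1+t/2$ on $(-1)^x$. Therefore
\begin{eqnarray*}
\sum_\beta|\tilde q(\beta)|^2\prod_i(1-t\cos2\pi\beta_i)
&=&\sum_T|\hat q(T)|^2(1-t/2)^{n-|T|}(1+t/2)^{|T|}\\
&\le& e^{-t\eta n}\|q\|^2 .
\end{eqnarray*}
The product on the left is always positive. Since $1-u\ge e^{-u-u^2}$ for $|u|\le1/2$, it is at least $e^{-t\eta n/2-t^2n}$ outside $\Omega_\eta$. The claim follows from $t\eta/2-t^2=\eta^2/16$. \hfill$\Box$

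\section{Positive definite signed measures}
\label{signed}

\subsection{Definition and a starting measure}

For a signed measure $\mu$ on a finite set we write $\mu(f):=\sum_x\mu(x)f(x)$. In contrast to \cite{CK,BDHSS}, we allow equality in the next definition.

\begin{definition}
A signed measure $\mu$ on $\{0,1\}^n$ is {\em positive definite up to degree $r$} if $\mu(|q|^2)\ge0$ whenever $\deg q\le r$. It is {\em normalized} if $\mu(1)=1$.
\end{definition}

For such $\mu$ and integer $r$, the Cauchy--Schwarz inequality gives $|\mu(q)|^2\le\mu(1)\mu(|q|^2)$ for $\deg q\le r$, and $|\mu(\chi_T)|\le\mu(1)$ for $|T|\le2r$. The marginal of $\mu$ on any $r$ coordinates is nonnegative, because the indicator of a pattern is its own square. By semidefinite duality, $f_{(r)}$ is the minimum of $\mu(f)$ over the normalized measures that are positive definite up to degree $r$.

We start from the following known result.

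\begin{theorem}[Grigoriev \cite{Gri2}, Schoenebeck \cite{Sch}]\label{GS}
For every $\varepsilon>0$ there are an integer $\Delta$ and a number $c\in(0,1)$ such that, for all large $\ell$, some system of $N=\Delta\ell$ equations
\begin{equation}\label{system}
y_{p_1}+y_{p_2}+y_{p_3}\equiv b_p \pmod 2,\qquad p=1,\ldots,N,
\end{equation}
with $b_p\in\{0,1\}$, has the following properties. No $y\in\{0,1\}^\ell$ satisfies more than $(1/2+\varepsilon)N$ equations. There is a normalized signed measure $\gamma$ on $\{0,1\}^\ell$, positive definite up to degree $c\ell$, under which every equation holds with probability one.
\end{theorem}

We always put $\gamma(\chi_J)=0$ for $|J|>2\lfloor c\ell\rfloor$, which affects none of these properties. Then $|\gamma(\chi_J)|\le1$ for all $J$, and hence $|\gamma(y)|\le1$ for all $y$.

\subsection{Positive definiteness on functions with small spectrum}

Let $\gamma$ be a signed measure on $\{0,1\}^m$ and $0<\varepsilon<1$. Choose a random set $S$ containing each coordinate independently with probability $\varepsilon$, and resample the coordinates in $S$ uniformly. We denote the resulting signed measure by $\gamma_\varepsilon$. Thus $\gamma_\varepsilon(\chi_J)=(1-\varepsilon)^{|J|}\gamma(\chi_J)$ and $\max|\gamma_\varepsilon|\le\max|\gamma|$.

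\begin{lemma}\label{sparse}
Let $\gamma$ be positive definite up to degree $D$, with $|\gamma(\chi_J)|\le1$ for all $J$. If a real function $g$ on $\{0,1\}^m$ has at most $s$ nonzero Fourier coefficients, then
\[ \gamma_\varepsilon(g^2)\ge -s^3(1-\varepsilon)^{D}\|g\|^2 . \]
\end{lemma}

{\it Proof.} For a given $S$, group the terms of $g$ into classes according to $J\cap S$, and let $g_A$ be the sum of the terms in the class $A$. Then $\gamma_\varepsilon(g^2)=\E_S\sum_A\gamma(g_A^2)$. Call $S$ good if any two indices $J,J'$ in one class differ in at most $D$ places. In that case $\chi_Jg_A$ has degree at most $D$ for $J\in A$, so $\gamma(g_A^2)\ge0$. The probability that $S$ is not good is at most $s^2(1-\varepsilon)^D$. For every $S$ we have $\sum_A\gamma(g_A^2)\ge-(\sum_J|\hat g(J)|)^2\ge-s\|g\|^2$. \hfill$\Box$ \smallskip

This lemma is enough for parity equations. For quadratic polynomials we need a version with arbitrary frequencies. In the rest of this section $c_0,\varepsilon\in(0,1)$ are fixed and $m$ is large. The measure $\gamma$ on $\{0,1\}^m$ is normalized and positive definite up to degree $c_0m$, and $\max|\gamma|\le1$. We put
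\[ \rho:=e^{-3/c_0},\qquad \kappa:=\varepsilon\rho^2/192 . \]

\begin{lemma}\label{matrix}
Let $b_1,\ldots,b_s\in\T^m$. Let $W$ be a symmetric $0$--$1$ matrix with $W_{ii'}=1$ if $\dist(b_i,b_{i'})\le\rho m/2$ and $W_{ii'}=0$ if $\dist(b_i,b_{i'})>\rho m$. Then for all complex $a_1,\ldots,a_s$,
\[ \sum_{i,i'}W_{ii'}\,a_i\overline{a_{i'}}\,\gamma_\varepsilon(\psi_{b_i-b_{i'}})\ge-7s^2e^{-\kappa m}\sum_i|a_i|^2 . \]
\end{lemma}

{\it Proof.} For $w\in\{0,1\}^m$ let
\[ \psi^S_\theta(w):=\prod_{a\notin S}\psi(\theta_aw_a)=\prod_{a\notin S}\big(1+w_a(\psi(\theta_a)-1)\big). \]
Suppose $\dist(\theta,0)\le\rho m$. Dropping the monomials of degree above $c_0m$ changes this function by at most
\[ \sum_{|J|>c_0m}\ \prod_{a\in J}|\psi(\theta_a)-1|\le\rho^{c_0m}e^{\dist(\theta,0)/\rho}\le e^{-2m}. \]
The total variation of $\gamma$ is at most $2^m$. Hence, for points $b_i$ in one ball of radius $\rho m$, the matrix $\big(\gamma(\psi^S_{b_i-b_{i'}})\big)$ is within $3e^{-m}$, entry by entry, of a positive semidefinite matrix. Its diagonal entries equal $1$, so $|\gamma(\psi^S_{b_i-b_{i'}})|\le2$ whenever $W_{ii'}=1$.

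Let $\alpha$ be uniform on $\T^m$ and $u_i:=\prod_{a\in S}\big(1+\psi(b_{i,a}-\alpha_a)\big)/\sqrt2$. Then $\E_\alpha u_i\overline{u_{i'}}=\prod_{a\in S}(1+\psi(b_{i,a}-b_{i',a}))/2$, so
\begin{equation}\label{average}
\gamma_\varepsilon(\psi_{b_i-b_{i'}})=\E_{S,\alpha}\,u_i\overline{u_{i'}}\,\gamma(\psi^S_{b_i-b_{i'}}).
\end{equation}
The function $\varphi:=|1+\psi|/\sqrt2$ on $\T$ has $\int\varphi^2=1$ and $|\hat\varphi(\pm1)|^2=8/(9\pi^2)>1/12$. By Parseval's identity, $\int\varphi(\alpha)\varphi(\alpha+t)\,d\alpha\le1-|\psi(t)-1|^2/12$. With \eqref{l1l2} this gives
\[ \E_{S,\alpha}|u_i||u_{i'}|\le\exp\big(-\varepsilon\dist(b_i,b_{i'})^2/(12m)\big). \]
Call $i$ and $i'$ far if $\dist(b_i,b_{i'})>\rho m/4$. For far pairs the last bound is at most $e^{-\kappa m}$.

Insert \eqref{average} into the quadratic form. For each $(S,\alpha)$ choose $i^*$ with $|u_{i^*}|$ maximal, and let $\mathcal N$ consist of the indices that are not far from $i^*$. We have $W=1$ on $\mathcal N\times\mathcal N$. By the first paragraph, these pairs contribute at least $-3e^{-m}(\sum|a_i||u_i|)^2$, whose expectation is at least $-3e^{-m}(\sum|a_i|)^2$. If $i\notin\mathcal N$, then
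\[ |u_i||u_{i'}|\le|u_i||u_{i^*}|\le\sum_{i''\text{ far from }i}|u_i||u_{i''}|, \]
and the right side has expectation at most $se^{-\kappa m}$. The same holds with $i$ and $i'$ exchanged. So the other pairs contribute at least $-4se^{-\kappa m}(\sum|a_i|)^2$ in expectation. Finally, $(\sum|a_i|)^2\le s\sum|a_i|^2$. \hfill$\Box$

\subsection{Positive definiteness on functions with clustered spectrum}

We now regard $\{0,1\}^m$ as a subset of $\Z_M^m$.

\begin{theorem}\label{clustered}
There are constants $C_1$ and $M_0$, depending only on $c_0$ and $\varepsilon$, with the following property. Fix integers $M\ge M_0$ and $L\ge1$ and a number $0<\sigma\le(\ln M)^{-C_1}$. For all large $m$ there is a signed measure $\nu$ on $\Z_M^m$ such that:

{\rm(a)} $\nu(F)=\gamma_\varepsilon(F)$ if $F$ depends on at most four coordinates;

{\rm(b)} $|\nu(F)|\le(2M)^m\max|F|$ for every $F$;

{\rm(c)} if finitely many functions $g_j$ satisfy $\sum_j|g_j|^2\le B$ everywhere, and the spectrum of each $g_j$ is covered by $L$ balls of radius $\sigma m$ (which may depend on $j$), then
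\[ \sum_j\nu(|g_j|^2)\ge-30e^{-\kappa m/2}B. \]
\end{theorem}

{\it Proof.} Write $V(\delta):=\sum_{i\le\delta m}\binom mi$. We choose constants in this order, independently of $m$ and $M$:
\begin{itemize}
\item $\delta\in(0,\rho/16)$ with $e^{\delta m}V(\delta)\le e^{\kappa m/4}$;
\item an integer $K\ge4$ with $2(C_2/K)^\delta\le e^{-5}$, where $C_2$ is the absolute constant found below;
\item $\delta'>0$ with $K^{2\delta'm}V(2\delta')\le e^{\delta m/2}$.
\end{itemize}
Put $C_1:=6/\delta'$ and $\zeta:=(\ln M)^{-3/\delta'}$, so that $\sigma\le\zeta^2$.

For $\theta\in\T^m$ let $[\theta]\in\Theta_K^m$ be obtained by rounding each coordinate down. For $c,c'\in\Theta_K^m$ let $W(c,c')=1$ if $\dist(c,c')\le3\rho m/4$, and $W(c,c')=0$ otherwise. With $\xi$ uniform on $\T^m$, define $\nu$ by
\[ \nu(\psi_\theta):=\gamma_\varepsilon(\psi_\theta)\,\E_\xi W([\theta+\xi],[\xi]),\qquad\theta\in\Theta_M^m . \]
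The second factor is even in $\theta$, so $\nu$ is real. It equals $1$ if $\theta$ has at most four nonzero coordinates, which gives (a). Part (b) follows from $|\nu(\psi_\theta)|\le2^m$.

To prove (c), let $g_{j,\xi,c}$ be the sum of the terms $\hat g_j(\theta)\psi_\theta$ with $[\theta+\xi]=c$. Since the law of $\xi$ is translation invariant,
\[ \nu(|g_j|^2)=\E_\xi\,\Sigma(j,\xi),\qquad
\Sigma(j,\xi):=\sum_{c,c'}W(c,c')\,\gamma_\varepsilon\big(g_{j,\xi,c}\,\overline{g_{j,\xi,c'}}\big). \]

We first approximate the pieces by polynomials. For $v\in\Z^m$ put
\[ h_{j,\xi,c}(v):=\psi_{\xi-c}(v)\,g_{j,\xi,c}(v). \]
We regard $h(v)$ as a vector with squared norm $\sum_j\E_\xi\sum_c|h_{j,\xi,c}(v)|^2$. The probability that $[\theta+\xi]=[\theta'+\xi]$ is $\prod_a(1-K|\theta_a-\theta'_a|)_+$, where $|\cdot|$ is the distance to the nearest integer. This is the Fourier transform of a probability measure on $\Z^m$, namely a product of Fej\'er kernels. Hence $\|h(v)\|^2$ is an average of values of $\sum_j|g_j|^2$, and $\|h(v)\|^2\le B$ for all $v$.

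All frequencies of $h$ lie in $[0,1/K)^m$. Take a fixed smooth function $\phi$ equal to $1$ on $[0,1]$ and supported in $[-1,2]$. The $u$-th Fourier coefficient of $(\psi(t)-1)\phi(Kt)$ on $\T$ is $O(\min\{K^{-2},u^{-2}\})$, so these coefficients have absolute sum at most $C_2/K$. On $h$ and its differences, the forward difference $\partial_a$ in the $a$-th variable acts as convolution with this sequence. Therefore $\|\partial^Jh(0)\|\le(C_2/K)^{|J|}\sqrt B$, where $\partial^J=\prod_{a\in J}\partial_a$. For $w\in\{0,1\}^m$ Newton's formula reads $h(w)=\sum_J\partial^Jh(0)\prod_{a\in J}w_a$. Let $P(w)$ be the part of this sum with $|J|\le\delta m$. Then
\begin{equation}\label{newton}
\|h(w)-P(w)\|\le2^m(C_2/K)^{\delta m}\sqrt B\le e^{-5m}\sqrt B,\qquad\|P(w)\|\le2\sqrt B .
\end{equation}

Next we count the nonzero pieces. Call $\xi$ {\em typical} for $j$ if, for each of the $L$ centers $\theta^*$ belonging to $j$, at most $\delta'm$ coordinates of $\theta^*+\xi$ lie within $\zeta$ of $\Theta_K$. Take $M_0$ so large that $\zeta\le\delta'$ and $2K\zeta\le1$. Then $\xi$ is atypical with probability at most $L2^m(2K\zeta)^{\delta'm}$. A point $\theta$ of the ball about $\theta^*$ has at most $\sigma m/\zeta\le\delta'm$ coordinates at distance more than $\zeta$ from those of $\theta^*$. For typical $\xi$, the points $[\theta+\xi]$ and $[\theta^*+\xi]$ therefore differ in at most $2\delta'm$ places. So $g_{j,\xi,c}\ne0$ for at most $Le^{\delta m/2}\le e^{\delta m}$ values of $c$.

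Consider the atypical pairs $(j,\xi)$. The function $g_{j,\xi,c}$ is the convolution of $g_j$ with a product of Dirichlet kernels on $\Z_M$. Each factor is bounded in modulus by the function equal to $1$ at $0$ and to $1/(2\min\{u,M-u\})$ at $u=1,\ldots,M-1$. The product $D$ of these majorants has sum at most $(2+\ln M)^m$. Thus, for all $\xi$ and $c$,
\[ |g_{j,\xi,c}(w)|^2\le(2+\ln M)^m\sum_uD(u)|g_j(w-u)|^2 . \]
Moreover, $|\Sigma(j,\xi)|\le\sum_{w\in\{0,1\}^m}(\sum_c|g_{j,\xi,c}(w)|)^2$. So the atypical pairs contribute to $\sum_j\E_\xi\Sigma(j,\xi)$ at most
\[ L2^m(2K\zeta)^{\delta'm}\cdot K^{2m}2^m(2+\ln M)^{2m}B\le e^{-m}B \]
in modulus. The last inequality holds for large $M_0$ because $\zeta^{\delta'}=(\ln M)^{-3}$.

For the typical pairs, note that
\[ g_{j,\xi,c}\,\overline{g_{j,\xi,c'}}=\psi_{c-c'}\,h_{j,\xi,c}\,\overline{h_{j,\xi,c'}}, \]
and replace $h$ by $P$. By \eqref{newton} and the Cauchy--Schwarz inequality, the total error is at most $e^{\delta m}2^m\cdot3e^{-5m}B\le e^{-m}B$. Now expand $P_{j,\xi,c}=\sum_{|J|\le\delta m}a_{c,J}\chi_J$. On $\{0,1\}^m$ we have $\psi_c\chi_J=\psi_{c+J/2}$. For fixed $(j,\xi)$ at most $e^{\kappa m/4}$ pairs $(c,J)$ occur, and
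\[ |\dist(c+J/2,c'+J'/2)-\dist(c,c')|\le4\delta m\le\rho m/4 . \]
Hence Lemma \ref{matrix} applies to the points $c+J/2$ with the weights $W(c,c')$. It bounds the modified $\Sigma(j,\xi)$ from below by $-7e^{-\kappa m/2}\sum|a_{c,J}|^2$. By Parseval's identity and \eqref{newton}, $\sum_j\E_\xi\sum|a_{c,J}|^2\le4B$. Adding the three contributions gives (c). \hfill$\Box$

\section{Construction of sparse generator matrices}
\label{matrices}

For an $m\times n$ matrix $H$ with entries $0$ and $1$, and for $\alpha\in\T^n$, define
\[ \Lambda_\alpha:=\{\theta\in\Theta_M^m:\alpha+H^\top\theta\in\Omega_\eta\}. \]
For $M=2$ and $\alpha\in\Theta_2^n$, this is the list of messages whose codewords lie within Hamming distance $(1/2-\eta/4)n$ of the word $2\alpha$. The following proof adapts the argument of \cite{Woo} to sparse columns.

\begin{theorem}\label{code}
Let $0<\eta<1/4$, $0<\sigma\le1$, and $M\ge2$. Put
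\[ L:=\lceil2\cdot10^4\eta^{-2}\rceil,\qquad\omega:=4\sigma^{-2}\ln L,\qquad c_1:=10^{-7}. \]
If $2\omega\le m\le c_1\eta^2n/\ln M$, then there is a matrix $H$ with at most $2\omega n/m$ ones in each row such that every $\Lambda_\alpha$ is covered by $L$ balls of radius $\sigma m$ with centers in $\Theta_M^m$.
\end{theorem}

{\it Proof.} Let the entries of $H$ be independent and equal to $1$ with probability $p=\omega/m\le1/2$, and let $h_1,\ldots,h_n$ be the columns. Let $\mathcal F$ consist of the averages $\Phi=L^{-1}\sum_{l=1}^L\psi_{\theta^l}$, where the points $\theta^l\in\Theta_M^m$ are at pairwise distances greater than $\sigma m$. We have $|1-p+p\psi(t)|^2=1-p(1-p)|\psi(t)-1|^2$. By \eqref{l1l2}, for $l\ne l'$,
\[ |\E\,\psi_{\theta^l-\theta^{l'}}(h_i)|\le e^{-\omega\sigma^2/4}=1/L . \]
Hence $\E|\Phi(h_i)|^2\le2/L$ and $\E|\Phi(h_i)|\le\eta/100$.

Let $X:=\sup_{\Phi\in\mathcal F}\sum_i|\Phi(h_i)|$, and let $\epsilon_i$ be independent random signs. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT}, followed by convexity, give
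\begin{eqnarray*}
\E\sup_\Phi\sum_i|\mathrm{Re}\,\Phi(h_i)|
&\le&\frac{\eta n}{100}+4\,\E\max_{\theta\in\Theta_M^m}\Big|\sum_i\epsilon_i\,\mathrm{Re}\,\psi_\theta(h_i)\Big|\\
&\le&\frac{\eta n}{100}+4\sqrt{2n\ln(2M^m)} .
\end{eqnarray*}
The same bound holds for the imaginary part, so $\E X\le0.03\,\eta n$.

Replace by zero every row whose weight $Y$ exceeds $2pn$. For such a row $Y\le2(Y-pn)^2/(pn)$. So the number $X'$ of altered columns satisfies $\E X'\le2m\le0.01\,\eta n$. Fix an outcome with $X+X'<\eta n/2$. The altered matrix satisfies $\sum_i|\Phi(h_i)|<\eta n/2$ for every $\Phi\in\mathcal F$.

If some $\Lambda_\alpha$ contained $L$ points at pairwise distances greater than $\sigma m$, then the corresponding $\Phi$ would satisfy $\mathrm{Re}\sum_i\psi(\alpha_i)\Phi(h_i)\ge\eta n/2$, which is impossible. A maximal separated subset of $\Lambda_\alpha$ therefore supplies the centers. \hfill$\Box$

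\section{Bounding the error from below}
\label{bounds}

Throughout this section $\eta$ is fixed, $n\to\infty$, and $r=\lfloor(1/2-\eta)n\rfloor$.

\subsection{Parity equations}

Given a list of constraints on $x\in\{0,1\}^n$, let $u(x)$ be the fraction of them that $x$ satisfies. We write $\opt:=\max u$, and $\sos_r:=-(-u)_{(r)}$ for its upper bound at level $r$.

\begin{theorem}\label{xor}
For every $\varepsilon\in(0,1/4)$ there is a constant $C(\varepsilon)$ with the following property. For every $\eta\in(0,1/4)$ and all large $n$, some system of linear equations modulo $2$ in $n$ variables, each involving at most $C(\varepsilon)\eta^{-2}\ln(1/\eta)$ variables, has
\[ \opt\le1/2+\varepsilon\qquad\text{and}\qquad\sos_r\ge1-\varepsilon . \]
\end{theorem}

{\it Proof.} Let $m=\lfloor c_1\eta^2n/\ln2\rfloor$. Take the system \eqref{system} with $\ell=m$, its measure $\gamma$, and its constant $c$. Let $U(y)$ be the fraction of its equations that $y$ satisfies. With $L$ as in Theorem \ref{code}, choose $\sigma=\sigma(\varepsilon)$ so small that
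\[ s:=L\sum_{i\le\sigma m}\binom mi\qquad\text{satisfies}\qquad\lambda:=s^3(1-\varepsilon/2)^{cm}\to0 . \]
Let $G$ be $\gamma_{\varepsilon/2}$ plus $\lambda$ times the uniform probability measure. By Lemma \ref{sparse}, $G(g^2)\ge0$ for every real $g$ with at most $s$ nonzero Fourier coefficients. Also $\gamma_{\varepsilon/2}(U)=(1+(1-\varepsilon/2)^3)/2\ge1-3\varepsilon/4$, so $G(U-1+\varepsilon)>0$ for large $n$.

Take $H$ from Theorem \ref{code} with $M=2$. For $z\in\{0,1\}^m$ substitute $y=Hx+z$ (modulo $2$) in \eqref{system}. The new system has $u_z(x)=U(Hx+z)\le1/2+\varepsilon$. Each of its equations involves at most $6\omega n/m\le C(\varepsilon)\eta^{-2}\ln(1/\eta)$ variables. Define
\[ \mu_z(x):=2^{m-n}G(Hx+z)=2^{-n}\sum_JG(\chi_J)\chi_J(z)\chi_{H^\top J}(x). \]

Let $q$ be real with $\deg q\le r$, and put $g_T:=\sum_J\hat q(T+H^\top J)\chi_J(z)\chi_J$. Expanding both sides shows that
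\[ \mu_z(q^2)=2^{-m}\sum_{T\in\{0,1\}^n}G(g_T^2). \]
If $\hat q(T+H^\top J)\neq0$, then $|T+H^\top J|\le r$, and so $J/2\in\Lambda_{T/2}$. By Theorem \ref{code}, each $g_T$ has at most $s$ terms. Hence every $\mu_z$ is positive definite up to degree $r$.

The average of $\mu_z(u_z-1+\varepsilon)$ over $z$ equals $G(U-1+\varepsilon)$, so $\mu_z(u_z-1+\varepsilon)>0$ for some $z$. Since $\deg u_z\le r$, the Cauchy--Schwarz inequality forces $\mu_z(1)>0$. Normalizing $\mu_z$ gives $\sos_r\ge1-\varepsilon$. \hfill$\Box$

\subsection{Quadratic polynomials}

To lower the degree to two, we replace the parities $Hx$ by the corresponding integer sums. We come now to our principal result.

\begin{theorem}\label{quadratic}
There are absolute constants $C$ and $\eta_0>0$ with the following property. For $0<\eta\le\eta_0$ there is a number $R\le\eta^{-2}\ln^C(1/\eta)$ such that, for all large $n$, some polynomial
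\[ f(x)=\sum_{p=1}^N(A_p\cdot x-y_p)^2,\qquad A_p\in\Z_{\ge0}^n,\quad y_p\in\Z,\quad\|A_p\|_1+|y_p|\le R, \]
with $N\ge1$, has $f_{\min}\ge N/4$ and $f_{(r)}\le N/5$. In particular,
\[ f_{\min}-f_{(r)}\ge\frac{\|f\|_\infty}{20R^2}, \]
and \eqref{main-intro} holds after enlarging the constant $C$.
\end{theorem}

{\it Proof.} Use Theorem \ref{GS} with $\varepsilon=1/4$, so that $\Delta$ and $c$ are absolute constants. Let $m=\ell+N=(1+\Delta)\ell$, and define
\[ F(v):=\sum_{p=1}^N\big(v_{p_1}+v_{p_2}+v_{p_3}+2v_{\ell+p}-2-b_p\big)^2,\qquad v\in\Z^m . \]
The $p$-th term is odd whenever $v$ violates the $p$-th congruence. Hence $F\ge N/4$ on $\Z^m$.

Extend $y\in\{0,1\}^\ell$ to a point of $\{0,1\}^m$ by setting $v_{\ell+p}=1$ exactly when $y_{p_1}+y_{p_2}+y_{p_3}=b_p$ in $\Z$. This map is injective and its coordinates have degree at most three. We write $\gamma$ also for the image of the measure of Theorem \ref{GS}. It is positive definite up to degree $c_0m$ with $c_0=c/(3+3\Delta)$, and $\max|\gamma|\le1$. The $p$-th term of $F$ vanishes at the extension of every $y$ that satisfies the $p$-th equation, so it has integral zero. It depends on four coordinates and is at most $9$ on $\{0,1\}^m$. Taking the noise rate $\varepsilon=1/400$, we get
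\begin{equation}\label{inner}
\gamma_\varepsilon(F)\le36\varepsilon N\le N/10 .
\end{equation}

Let $C_1$ and $M_0$ be given by Theorem \ref{clustered} for these $c_0$ and $\varepsilon$. Put $\tau:=\ln(1/\eta)$ and $\sigma:=(3\tau)^{-C_1}$, and let $L$ and $\omega$ be as in Theorem \ref{code}. Let $m$ be the largest multiple of $1+\Delta$ not exceeding $c_1\eta^2n/(3\tau)$, and set
\[ M:=\lceil7\omega\tau/(c_1\eta^2)\rceil+2,\qquad R:=13M,\qquad B:=R^2N . \]
For small $\eta$ we have $R\le\eta^{-2}\tau^C$ and $M_0\le M\le\eta^{-3}$. Hence $\sigma\le(\ln M)^{-C_1}$ and $m\ln M\le c_1\eta^2n$. For large $n$, Theorem \ref{code} gives a matrix $H$ with row sums at most $M-2$.

For $z\in\{-1,0,\ldots,M-2\}^m$ let $f_z(x):=F(Hx-z)$, computed over the integers. Every $f_z$ has the required form, and $N/4\le f_z\le B$. Suppose that $(f_z)_{(r)}>N/5$ for all $z$, so that
\[ f_z-N/5=\sum_jq_{z,j}^2,\qquad\deg q_{z,j}\le r . \]

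For $v\in\Z_M^m$ let $z(x,v)$ be the unique admissible $z$ congruent to $Hx-v$ modulo $M$, and put
\[ F^*(v):=2^{-n}\sum_xf_{z(x,v)}(x)-N/5 . \]
Then $0\le F^*\le B$, and $F^*$ is a sum of functions of at most four coordinates. For $v\in\{0,1\}^m$ we have $z(x,v)=Hx-v$ in $\Z^m$, so $F^*(v)=F(v)-N/5$. For the measure $\nu$ of Theorem \ref{clustered}, part (a) and \eqref{inner} give
\begin{equation}\label{negative}
\nu(F^*)\le-N/10 .
\end{equation}

On the other hand, for $\alpha\in\Theta_M^n$ define
\[ g_{z,j,\alpha}(v):=(2M)^{-n/2}\sum_{x:\,Hx\equiv v+z}q_{z,j}(x)\psi(-\alpha\cdot x). \]
Parseval's identity in $\alpha$ gives $F^*=\sum_{z,j,\alpha}|g_{z,j,\alpha}|^2$. In the notation of Lemma \ref{concentration},
\[ \hat g_{z,j,\alpha}(\theta)=M^{-m}\psi(\theta\cdot z)\,\tilde q_{z,j}(\alpha+H^\top\theta). \]
Write $g_{z,j,\alpha}=g'_{z,j,\alpha}+g''_{z,j,\alpha}$, where $g'_{z,j,\alpha}$ contains the terms with $\theta\in\Lambda_\alpha$. For every $v$, the Cauchy--Schwarz inequality and Lemma \ref{concentration} give
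\[ \sum_\alpha|g''_{z,j,\alpha}(v)|^2\le M^m\sum_\alpha\sum_{\theta\notin\Lambda_\alpha}|\hat g_{z,j,\alpha}(\theta)|^2
=\sum_{\beta\notin\Omega_\eta}|\tilde q_{z,j}(\beta)|^2\le e^{-\eta^2n/16}\|q_{z,j}\|^2 . \]
Since $\sum_j\|q_{z,j}\|^2\le B$, summing over $j$ and $z$ yields
\[ \sum|g''|^2\le M^me^{-\eta^2n/16}B\le B . \]
Consequently, at every point,
\[ \sum|g'|^2\le4B,\qquad\Big|F^*-\sum|g'|^2\Big|\le3M^{m/2}e^{-\eta^2n/32}B . \]
By Theorem \ref{code}, the spectrum of each $g'$ is covered by $L$ balls of radius $\sigma m$. Parts (b) and (c) of Theorem \ref{clustered} now give
\[ \nu(F^*)\ge-120e^{-\kappa m/2}B-3\cdot2^mM^{3m/2}e^{-\eta^2n/32}B . \]
The right side tends to zero, because $B=O(m)$ and $m\ln M\le c_1\eta^2n$. This contradicts \eqref{negative}. Hence $(f_z)_{(r)}\le N/5$ for some $z$. \hfill$\Box$

\section{On the optimality of the bounds}
\label{optimality}

The next statement is the kernel argument of Slot and Laurent \cite{SL}, written for constraints of bounded arity. We include it to compare the dependence on $k$.

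\begin{theorem}\label{upper}
Fix $k$ and $0<\eta<1/2$, and let $r=\lfloor(1/2-\eta)n\rfloor$. Every list of constraints, each depending on at most $k$ variables, satisfies
\[ \sos_r-\opt\le2k\eta^2+o(1), \]
uniformly as $n\to\infty$.
\end{theorem}

{\it Proof.} Let $\mathcal K(t)$ be the multiple of $Q_{r+1}(t)/(t-t_{r+1})$ with $\int\mathcal K^2d\mu_n=1$. The Gauss quadrature at the zeros of $Q_{r+1}$ is exact up to degree $2r+1$, so $\int t\,\mathcal K^2d\mu_n=t_{r+1}$. Move $x$ to $z$ with probability $2^{-n}\mathcal K(\langle x,z\rangle)^2$. The error $x+z$ is independent of $x$. By \eqref{zero}, each coordinate is changed with probability $(1-t_{r+1})/2\le2\eta^2+o(1)$.

Let $\mu$ be normalized and positive definite up to degree $r$. Since $\deg\mathcal K=r$, the image of $\mu$ under this move is a probability measure, under which the mean of $u$ is at most $\opt$. The marginal of $\mu$ on the variables of one constraint is also a probability measure. So the move changes the integral of that constraint by at most $2k\eta^2+o(1)$. \hfill$\Box$ \smallskip

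For $0<\varepsilon<1/2$ let $t_k^*(\varepsilon)$ be the infimum of those $t$ for which $\sos_{\lfloor tn\rfloor}-\opt\le\varepsilon$ holds for all large $n$ and all systems of parity equations in at most $k$ variables each.

\begin{corollary}\label{thresholds}
{\rm(a)} For every $d\ge2$ we have $\mathcal{E}_d(t)>0$ for $t<1/2$, and $\mathcal{E}_d(t)=0$ for $t\ge1/2$. As $\eta\to0$,
\[ \eta^{4+o(1)}\le\mathcal{E}_d(1/2-\eta)\le C_d\,\eta^2 . \]

{\rm(b)} For fixed $\varepsilon\in(0,1/2)$ and large $k$,
\[ \frac12-C'(\varepsilon)\sqrt{\frac{\ln k}{k}}\ \le\ t^*_k(\varepsilon)\ \le\ \frac12-\sqrt{\frac{\varepsilon}{3k}} . \]
\end{corollary}

{\it Proof.} The function $\mathcal{E}_d(t)$ is nondecreasing in $d$ and nonincreasing in $t$. So (a) follows from Theorem \ref{quadratic} and \eqref{SLbound}. For (b), apply Theorem \ref{xor} with $(1/2-\varepsilon)/3$ in place of $\varepsilon$ and $\eta=C'(\varepsilon)\sqrt{\ln k/k}$, and Theorem \ref{upper} with $\eta^2=\varepsilon/(3k)$. \hfill$\Box$

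\begin{remark}
The exponent of $\eta$ in {\rm(a)} and the factor $\sqrt{\ln k}$ in {\rm(b)} remain undetermined. Also, the measures in Theorem \ref{xor} satisfy the equations only with probability $1-\varepsilon$ on average. The theorem concerns optimization, and it gives no lower bound for refuting an unsatisfiable system.
\end{remark}

\section{Examples}
\label{examples}

\subsection{Max-Cut}

For odd $n$, Laurent \cite{Lau} showed that below level $n/2$ the integrality ratio of Max-Cut on the complete graph is $1+\Theta(n^{-2})$. We obtain a ratio that stays away from $1$ at every level $tn$ with $t<1/2$.

Take $f$ from Theorem \ref{quadratic}. Put $s_i=2x_i-1$ and $e_p=\|A_p\|_1-2y_p$, and write $e_p=e_p^+-e_p^-$ for the decomposition into positive and negative parts. With two more variables $s',s''\in\{\pm1\}$, define
\[ \Psi:=\sum_{p=1}^N\big(A_p\cdot s+e_p^+s'+e_p^-s''\big)^2+N(s'+s'')^2 . \]
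This is a quadratic form with nonnegative coefficients. Hence $\Psi=\Psi(\mathbf 1)-4\,\mathrm{cut}$, where $\mathrm{cut}$ is the cut function of a graph on $n+2$ vertices with nonnegative weights.

If $s'=s''$, then $\Psi\ge4N$. Otherwise we may change all signs so that $s'=1$ and $s''=-1$, and then $\Psi=4f\ge N$. Fixing these values of $s'$ and $s''$ also shows that $\Psi_{(r)}\le4N/5$. So the level $r$ bound exceeds the maximum cut by at least $N/20$. The maximum cut is at most $\Psi(\mathbf 1)/4\le2R^2N$, and the ratio is at least $1+1/(40R^2)$.

Apply this with $\eta/2$ in place of $\eta$, to absorb the two extra vertices. For small $\eta$ and all large $n$, the integrality ratio of Max-Cut on $n$ vertices at level $\lfloor(1/2-\eta)n\rfloor$ is then at least
\[ 1+\eta^4/\ln^{C}(1/\eta), \]
with an absolute constant $C$.

\subsection{Max-SAT and the size of the programs}

A parity equation in at most $k$ variables is equivalent to a set of clauses of width at most $k$, exactly one of which fails when the equation fails. Theorem \ref{xor} therefore gives formulas in which every assignment violates at least $(1/2-\varepsilon)N$ clauses, while level $n/2-O(n\sqrt{\ln k/k})$ certifies no more than $\varepsilon N$.

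The matrix at level $(1/2-\eta)n$ has order $2^{(1-\Theta(\eta^2))n}$. So, to approximate the least number of violated clauses within any fixed factor, the hierarchy needs matrices of order
\[ 2^{(1-O(\ln k/k))n} \]
for large $k$. The same order is necessary for any fixed additive error below $1/2$ on parity equations, and for that task Theorem \ref{upper} shows that order $2^{(1-\Omega(1/k))n}$ is sufficient.

\end{document}
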